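\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{natbib}
\let\cite=\citet

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\begin{document}

\title{On almost-regular $g$-measures and almost Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a ferromagnetic Ising model, in any dimension and at any temperature, a typical configuration on a half-space leaves only one Gibbs state on the other side. It follows that the Schonmann projection is almost Gibbs, and that the stationary Gibbs measures of every ferromagnetic chain, Dyson's included, are $g$-measures that give no mass to the discontinuities of $g$. We also identify these discontinuities, and we construct a ferromagnetic chain whose two phases are $g$-measures for the same continuous positive $g$.
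\end{abstract}

\maketitle

\section{Introduction}

A stationary process can be described by the law of one symbol given the past, which is a $g$-function, or by its law given both the past and the future, which is a specification. The classical theories of $g$-measures and of Gibbs measures assume that these conditional probabilities are continuous. The Ising model produces measures for which they are not, and one then asks whether the discontinuities are at least negligible.

We answer this question for the two standard examples, the Dyson chain and the Schonmann projection. In both cases the answer is yes at every temperature, and for the same reason.

\vspace{0.3cm}

On the one-sided side, the theory of \cite{Keane} was extended to discontinuous $g$ by \cite{GP}. They constructed $g$-measures avoiding the discontinuity set $\D$ when $\D$ has negative pressure, and they proposed to study \emph{almost-regular} $g$-measures, those with $\mu(\D)=0$. \cite{FGP} weakened the hypothesis, and also exhibited a stationary measure for which every point is an essential discontinuity. Almost-regularity therefore has to be proved. The main candidate from statistical mechanics is the Dyson chain, which \cite{BEEL} showed not to be a regular $g$-measure at low temperature, for a range of exponents. Whether it is almost-regular was left open by \cite{ELP}.

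\vspace{0.3cm}

The two-sided question is older. \cite{Schonmann} proved that the restriction to a line of the plus phase of the planar Ising model is not a Gibbs measure, and \cite{FP} extended this to hyperplanes in all dimensions. \cite{DS} showed that at low temperature the planar projection is weakly Gibbs. The stronger property of being \emph{almost Gibbs}, which is the almost sure continuity of the specification (\cite{MRV}), was established by \cite{FLR} for decimations but not for this projection. \cite{BC} proved a one-sided version in the plane and recorded that the original question was still open. We know of no later solution of either problem.

\vspace{0.3cm}

Both are solved by Theorem \ref{half}: for almost every configuration outside a half-space, there is only one Gibbs state inside it. Theorem \ref{chain} deduces that the Gibbs measures of a ferromagnetic chain are almost-regular, and decides when they are regular. Theorem \ref{projection} deduces that the Schonmann projection is almost Gibbs in every dimension. Theorem \ref{transition} shows that a phase transition of an Ising chain can be a phase transition of a \emph{continuous} $g$-function. The examples of non-uniqueness known to us (\cite{BK}, \cite{Hulse}, \cite{BHS}) are obtained by prescribing $g$ directly.

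The difficulty with the Schonmann projection is that relative entropies computed on the hyperplane are of the order of its volume, because of surface tension. We compute the entropy in the whole lattice instead, where boundary conditions are negligible, revealing the sites one at a time. This gives uniqueness when half of the hyperplane is revealed, and monotonicity then allows the other half to be revealed too. Each ingredient has a precedent. Site-by-site decompositions were used to represent the pressure by \cite{GK}, \cite{MP} and \cite{ABMP}. The monotonicity argument comes from the work of \cite{Follmer} and \cite{Goldstein} on the global Markov property, and \cite{FP} used it to obtain almost sure continuity when there is no phase transition.

\section{Notations, definitions and main results}

Let $A=\{-1,+1\}$ and $X=A^{-\NN}$. For a past $x=x_{-\infty}^0\in X$ and $a\in A$, we write $xa$ for the past obtained by appending $a$, and $T(xa)=x$. A \emph{$g$-function} is a measurable map $g:X\to[0,1]$ with $\sum_a g(xa)=1$ for all $x$. A stationary measure $\mu$ on $A^{\ZZ}$, which we identify with its marginal on $X$, is a \emph{$g$-measure} if $\mu(\sigma_1=a\,|\,\sigma_{-\infty}^0=x)=g(xa)$ almost surely. We denote by $\D$ the set of discontinuity points of $g$, and put
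\[
\var_n(x)=\sup\{|g(y)-g(x)|:\ y_{-n}^0=x_{-n}^0\}.
\]

\begin{Def}
A stationary measure $\mu$ is \emph{almost-regular} if it is a $g$-measure for some $g$ with $\inf g>0$ and $\mu(\D)=0$. It is \emph{regular} if one can take $\D=\emptyset$.
\end{Def}

In any dimension, $B_n$ denotes the cube of sites with all coordinates in $[-n,n]$.

\begin{Def}
Let $\nu$ be a translation-invariant measure on $A^{\ZZ^k}$ whose single-site conditional probabilities are bounded away from $0$. Let $\osc_n(\omega)$ be the diameter of the set of numbers $\nu(\sigma_0=+1\,|\,\sigma_\Lambda=\zeta_\Lambda)$, where $\Lambda$ is finite, $B_n\setminus\{0\}\subset\Lambda\subset\ZZ^k\setminus\{0\}$, and $\zeta=\omega$ on $B_n\setminus\{0\}$. The measure $\nu$ is \emph{almost Gibbs} if $\osc_n(\omega)\to0$ for $\nu$-almost every $\omega$.
\end{Def}

We consider Ising models on $\ZZ^d$, $d\ge1$, with a real field $h$ and couplings $(J_y)_{y\ne0}$ that include the inverse temperature. Writing $|y|$ for the $\ell^1$ norm, we always assume
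\[
\begin{array}{ll}
{\bf (H1)} & J_y=J_{-y}\ge0\ \text{ and }\ \|J\|:=\sum_yJ_y<\infty,\\[2pt]
{\bf (H2)} & J_y>0\ \text{ if }\ |y|=1.
\end{array}
\]
For a finite set $\Lambda$ and $\omega\in A^{\ZZ^d}$, let $\gamma_\Lambda(\cdot\,|\,\omega)$ be the probability on the configurations $\sigma$ equal to $\omega$ outside $\Lambda$, with weights proportional to
\begin{equation}\label{weight}
\exp\Big(\sum_{\{y,z\}\cap\Lambda\ne\emptyset}J_{z-y}\sigma_y\sigma_z+h\sum_{z\in\Lambda}\sigma_z\Big).
\end{equation}
Given any $V\subset\ZZ^d$, a \emph{Gibbs state on $V$ with boundary condition $\omega$} is a probability $\lambda$ carried by the configurations equal to $\omega$ outside $V$, such that $\lambda\gamma_\Lambda=\lambda$ for all finite $\Lambda\subset V$. For $V=\ZZ^d$ these are the Gibbs measures, and $\G$ is the set of those that are translation invariant.

Let $\omega^{\Lambda,\pm}$ be equal to $\omega$ on $\Lambda$ and to $\pm1$ elsewhere. Define
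\[
\gamma^\pm_{V,\Lambda}(\cdot\,|\,\omega)=\gamma_{V\cap\Lambda}(\cdot\,|\,\omega^{\Lambda,\pm}),\qquad
\Delta_{V,\Lambda}(z,\omega)=\gamma^+_{V,\Lambda}(\sigma_z\,|\,\omega)-\gamma^-_{V,\Lambda}(\sigma_z\,|\,\omega).
\]
Thus $\Delta_{V,\Lambda}(z,\omega)$ is the largest influence that the outside of $\Lambda$ can have on the spin at $z$, once $\omega$ is known on $\Lambda\setminus V$. Finally, let
\[
\kappa_n=\sum_yJ_y\min(1,|y|/n),
\]
which tends to $0$.

\begin{Theo}\label{half}
Let $V$ be contained in a half-space and let $\mu\in\G$. For $\mu$-almost every $\omega$, there is exactly one Gibbs state on $V$ with boundary condition $\omega$. More precisely, for each $z\in V$ there is a constant $C$, not depending on $\mu$ or $n$, such that
\[
\int\Delta_{V,B_n}(z,\omega)\,\mu(d\omega)\le C\sqrt{\kappa_n}.
\]
\end{Theo}

\begin{Rem}
No uniqueness is assumed for the model itself. When two phases coexist, the theorem says that a typical piece of the plus phase, frozen on a half-space, pushes the minus phase away to infinity. Theorem \ref{chain}(iii) shows that ``almost every'' cannot be replaced by ``every''.
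\end{Rem}

Take now $d=1$. For $x\in X$, let $(x,\pm)$ be the boundary condition equal to $x$ on the sites $i\le0$ and to $\pm1$ on the others, and put
\[
p^\pm(x)=\lim_{N\to\infty}\gamma_{\{1,\dots,N\}}\big(\sigma_1=+1\,|\,(x,\pm)\big),\qquad \N=\{x:\ p^-(x)<p^+(x)\}.
\]
We will see that $\N$ is the set of pasts that leave several Gibbs states on the future half-line. The \emph{$g$-function of the chain} is defined by $g(xa)=p^+(x)$ if $a=+1$, and $g(xa)=1-p^+(x)$ if $a=-1$. It is bounded away from $0$.

Let $b_N(J,h)$ be the mean of $\sigma_1$ in $\{1,\dots,N\}$ with field $h$, with the spins $i>N$ equal to $+1$, and with the sites $i\le0$ removed. The decreasing limit $b=\lim_Nb_N(J,0)$ is the spontaneous magnetization at the end of the half-line.

\begin{Theo}\label{chain}
Let $d=1$ and let $g$ be the $g$-function of the chain.
\begin{itemize}
\item[(i)] The $g$-measures are exactly the elements of $\G$. Each of them is almost-regular and satisfies
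\begin{equation}\label{squares}
\sum_{n=0}^{N-1}\int\var_n(x)^2\,\mu(dx)\le16\sum_{r\ge1}\min(r,N)J_r\qquad(N\ge1).
\end{equation}
\item[(ii)] We have $\D=T^{-1}\N$. Any other $g$-function specifying an element of $\G$ is discontinuous at every point of $\D$.
\item[(iii)] If $b=0$, then $g$ is continuous. If $b>0$, $h=0$ and $(J_r)_{r\ge1}$ is non-increasing, then $\D$ is dense and no element of $\G$ is regular.
\end{itemize}
\end{Theo}

\begin{Ex}\label{dyson}
The Dyson chain has $h=0$ and $J_r=\beta|r|^{-\alpha}$ with $1<\alpha\le2$. It has a phase transition at some $\beta_c\in(0,\infty)$ (\cite{Dyson}, \cite{FS}). By Theorem \ref{chain}, its stationary Gibbs measures are almost-regular for all $\alpha$ and $\beta$.

They are regular for $\beta<\beta_c$, since $b$ is at most the spontaneous magnetization of the line. For $\alpha>3/2$ this was known from \cite{JOP2}. They are not regular for large $\beta$, since then $b>0$ by \cite{JOP1}. This extends the theorem of \cite{BEEL} to all exponents. In that regime $\D$ is dense, so its pressure is not negative and the criterion of \cite{GP} does not apply.
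\end{Ex}

\begin{Rem}
The uniqueness theorem of \cite{GP} rests on the condition $\sum_n\int\var_n^2\,d\mu<\infty$, taken from \cite{JO}. For $\alpha=2$ and large $\beta$ there are two distinct $g$-measures, while the partial sums \eqref{squares} are $O(\log N)$. A logarithmic divergence is thus enough to destroy uniqueness.
\end{Rem}

\begin{Theo}\label{projection}
Let $d\ge2$, let $J$ be a nearest-neighbour interaction, and let $\nu$ be the marginal of any $\mu\in\G$ on $\ZZ^{d-1}\times\{0\}$. Then
\[
\int\osc_n\,d\nu\le Cn^{-1/2}.
\]
In particular $\nu$ is almost Gibbs, at every temperature and in every field.
\end{Theo}

Regularity in Theorem \ref{chain}(iii) is decided on the half-line, while the number of $g$-measures is decided on the line. The two systems need not be ordered together.

\begin{Theo}\label{transition}
There is a chain satisfying {\bf (H1)} and {\bf (H2)}, with $h=0$, whose spontaneous magnetization is positive while $b=0$. Its $g$-function is continuous and positive, and its plus and minus phases are two distinct $g$-measures.
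\end{Theo}

By Theorem \ref{chain}, ferromagnetic Gibbs measures are almost-regular. One might expect conversely that regular $g$-measures are almost Gibbs. This holds for the non-Gibbsian example of \cite{FGM}, and it is stated in general in the introduction of \cite{GP}. It can fail already for variations of order $1/n$.

\begin{Prop}\label{parity}
The $g$-function $g(x)=\frac12\big(1+\sum_{k\ge1}4^{-k}x_0x_{-1}\cdots x_{-4^k}\big)$ satisfies $g\ge1/3$ and $\sup_x\var_n(x)=O(1/n)$. Its unique $g$-measure has $\osc_n(\omega)=1$ for all $n$ and all $\omega$.
\end{Prop}

\section{Proof of Theorem \ref{half}}

We use the standard consequences of the FKG inequality (see \cite{FV}). The kernels are consistent, meaning that $\gamma_{\Lambda'}\gamma_\Lambda=\gamma_{\Lambda'}$ for $\Lambda\subset\Lambda'$, and $\gamma_\Lambda(f\,|\,\omega)$ increases with $\omega$ when $f$ is increasing. Hence, in the stochastic order,
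\begin{equation}\label{mono}
\gamma^-_{V,\Lambda}\le\gamma^-_{V,\Lambda'}\le\gamma^+_{V,\Lambda'}\le\gamma^+_{V,\Lambda}\qquad(\Lambda\subset\Lambda').
\end{equation}
The limits $\gamma_V^\pm(\cdot\,|\,\omega)$ as $\Lambda\uparrow\ZZ^d$ are the largest and the smallest Gibbs states on $V$ with boundary condition $\omega$. They coincide if and only if $\Delta_{V,B_n}(z,\omega)\to0$ for all $z\in V$.

The proof has three steps. We bound the influence of the boundary on a site whose predecessors are known, we show that knowing more sites lowers the mean influence, and we carry the bound from a site to its neighbours.

For a finite set $B$, let $E(B)=\sum_{y\in B,\,z\notin B}J_{z-y}$. A change of boundary condition modifies the exponent in \eqref{weight} by at most $2E(B)$, so
\begin{equation}\label{boundary}
\gamma_B(\sigma_B=\omega_B\,|\,\zeta)\le e^{4E(B)}\gamma_B(\sigma_B=\omega_B\,|\,\zeta')\qquad\text{for all }\omega,\zeta,\zeta'.
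\end{equation}
Let $\prec$ be a total order on $\ZZ^d$ and $F_z=\{y:\ y\succeq z\}$. For $z\in B$, put
\[
P_z^\pm(\omega)=\gamma^\pm_{F_z,B}(\sigma_z=+1\,|\,\omega).
\]
This is the conditional probability of $\{\sigma_z=+1\}$ under $\gamma_B(\cdot\,|\,\pm)$, given that $\sigma=\omega$ on the sites of $B$ preceding $z$. Here $\pm$ stands for the constant configurations.

\begin{Lem}\label{entropy}
For every Gibbs measure $\mu$ and every finite $B$,
\[
\sum_{z\in B}\int\Delta_{F_z,B}(z,\omega)^2\,\mu(d\omega)\le32E(B).
\]
\end{Lem}

\begin{proof}
Let $H^\pm$ be the relative entropy of the law of $\sigma_B$ under $\mu$ with respect to its law under $\gamma_B(\cdot\,|\,\pm)$. The first law is an average of laws $\gamma_B(\cdot\,|\,\zeta)$, so $H^\pm\le4E(B)$ by \eqref{boundary}.

Let $P_z(\omega)$ be the conditional probability of $\{\sigma_z=+1\}$ under $\mu$, given that $\sigma=\omega$ on the sites of $B$ preceding $z$. The chain rule for relative entropy and Pinsker's inequality give
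\[
H^\pm\ge2\sum_{z\in B}\int(P_z-P_z^\pm)^2\,d\mu .
\]
Since $(P_z^+-P_z^-)^2\le2(P_z-P_z^+)^2+2(P_z-P_z^-)^2$, we obtain
\[
\sum_{z\in B}\int(P_z^+-P_z^-)^2\,d\mu\le H^++H^-\le8E(B).
\]
It remains to note that $\Delta_{F_z,B}(z,\cdot)=2(P_z^+-P_z^-)$.
\end{proof}

\begin{Lem}\label{more}
Let $\mu$ be a Gibbs measure, $W\subset V$, $\Lambda$ finite and $z\in W\cap\Lambda$. Then
\[
\int\Delta_{W,\Lambda}(z,\omega)\,\mu(d\omega)\le\int\Delta_{V,\Lambda}(z,\omega)\,\mu(d\omega).
\]
\end{Lem}

\begin{proof}
The function $f(\omega)=\gamma^+_{W,\Lambda}(\sigma_z\,|\,\omega)$ is increasing, so
\[
\mu(f)=\int\gamma_{V\cap\Lambda}(f\,|\,\omega)\,\mu(d\omega)\le\int\gamma^+_{V,\Lambda}(f\,|\,\omega)\,\mu(d\omega).
\]
The measure $\gamma^+_{V,\Lambda}(\cdot\,|\,\omega)$ is carried by configurations equal to $+1$ outside $\Lambda$, and on those $f=\gamma_{W\cap\Lambda}(\sigma_z\,|\,\cdot)$. By consistency, the last integrand is $\gamma^+_{V,\Lambda}(\sigma_z\,|\,\omega)$. The reverse inequality holds for the minus kernels, and we subtract.
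\end{proof}

\begin{Lem}\label{neighbour}
There is a constant $C_0=C_0(J,h)$ such that, whenever $y,z\in V\cap\Lambda$ and $|y-z|=1$, we have $\Delta_{V,\Lambda}(z,\omega)\le C_0\,\Delta_{V,\Lambda}(y,\omega)$.
\end{Lem}

\begin{proof}
Couple $\sigma^-\le\sigma^+$ with laws $\gamma^-_{V,\Lambda}(\cdot\,|\,\omega)$ and $\gamma^+_{V,\Lambda}(\cdot\,|\,\omega)$. The local field $\ell_y(\sigma)=h+\sum_{w\ne y}J_{w-y}\sigma_w$ is bounded in absolute value by $|h|+\|J\|$. Hence
\[
\Delta_{V,\Lambda}(y,\omega)=\EE\big[\tanh\ell_y(\sigma^+)-\tanh\ell_y(\sigma^-)\big]\ge\frac{J_{z-y}\,\Delta_{V,\Lambda}(z,\omega)}{\cosh^2(|h|+\|J\|)},
\]
and $J_{z-y}>0$ by {\bf (H2)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $V\subset\{y:\ u\cdot y\ge c\}$ with $u\ne0$. Order $\ZZ^d$ by the value of $u\cdot y$, breaking ties lexicographically. This order is translation invariant.

For $z\in B_k$ we have $B_k\subset z+B_{2k}$, so by \eqref{mono} and the invariance of $\mu$, each term of the sum in Lemma \ref{entropy} for $B=B_k$ is at least $\int\Delta_{F_0,B_{2k}}(0,\cdot)^2d\mu$. Since $E(B_k)\le\kappa_k|B_k|$, this gives
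\begin{equation}\label{corner}
\int\Delta_{F_w,\,w+B_{2k}}(w,\omega)^2\,\mu(d\omega)\le32\kappa_k\qquad\text{for all }w\in\ZZ^d.
\end{equation}

Choose $w$ with $u\cdot w<c$, so that $V\subset F_w$, and fix $z\in V$. There is a nearest-neighbour path from $w$ to $z$ inside $F_w$. Indeed, let $e$ be a lattice unit vector with $u\cdot e>0$. Take any path from $w$ to $z$, translate it far in the direction $e$, and join its ends to $w$ and $z$ by straight segments. Let $l$ be the length of the resulting path.

For large $n$, the cube $B_n$ contains this path and $w+B_{2k}$, where $k=\lfloor n/4\rfloor$. Lemmas \ref{more} and \ref{neighbour}, followed by \eqref{mono} and \eqref{corner}, give
\[
\int\Delta_{V,B_n}(z,\cdot)\,d\mu\le\int\Delta_{F_w,B_n}(z,\cdot)\,d\mu\le C_0^{\,l}\int\Delta_{F_w,B_n}(w,\cdot)\,d\mu\le C_0^{\,l}\sqrt{32\kappa_k}.
\]
As $\kappa_k\le8\kappa_n$, the bound follows, the small values of $n$ being absorbed in the constant. Finally $\Delta_{V,B_n}(z,\omega)$ decreases with $n$, so it tends to $0$ almost surely, for every $z\in V$.
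\end{proof}

\section{Proofs of Theorems \ref{chain} and \ref{projection} and of Proposition \ref{parity}}

We start with $d=1$, the usual order, and $V=\{1,2,\dots\}$. Let $\lambda^\pm_x$ be the limits of $\gamma_{\{1,\dots,N\}}(\cdot\,|\,(x,\pm))$, seen as measures on $A^V$. They are the largest and the smallest Gibbs states on $V$ with boundary condition $x$. By Lemma \ref{neighbour}, $\lambda_x^+=\lambda_x^-$ if and only if $x\notin\N$.

The functions $p^\pm$ are increasing. As monotone limits of continuous functions, $p^+$ is upper semicontinuous and $p^-$ is lower semicontinuous. Since $p^-\le p^+$, both are continuous at every point outside $\N$.

The past $x$ acts on $V$ through the fields $h_i(x)=h+\sum_{j\ge0}J_{i+j}x_{-j}$, $i\ge1$. We will use the following observation. If two sequences of fields on $V$ satisfy $\sum_i|h_i-h_i'|<\infty$, then the largest states differ by a density proportional to the continuous positive function $\exp\sum_i(h_i'-h_i)\sigma_i$, and so do the smallest states. This is seen by passing to the limit from finite volume. Therefore
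\begin{equation}\label{tilt}
\text{a summable change of fields preserves uniqueness on }V.
\end{equation}

\begin{Lem}\label{wetting}
The set $\N$ is invariant under changes of finitely many coordinates, and it contains neither of the two constant pasts.
\end{Lem}

\begin{proof}
The first claim follows from \eqref{tilt} and {\bf (H1)}. For the second, let $B=\{1,\dots,N\}$. We have $P_z^+(+)\ge p^+(+)$ and $P_z^-(+)\le p^-(+)$ for all $z\in B$. By \eqref{boundary},
\[
\Big(\frac{p^+(+)}{p^-(+)}\Big)^N\le\prod_{z\in B}\frac{P_z^+(+)}{P_z^-(+)}=\frac{\gamma_B(\sigma_B\equiv+1\,|\,+)}{\gamma_B(\sigma_B\equiv+1\,|\,-)}\le e^{4E(B)}.
\]
Since $E(B)=o(N)$, it follows that $p^+(+)=p^-(+)$. The minus past is treated in the same way with $1-P_z^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}(ii)]
The function $g$ is continuous at $xa$ if and only if $p^+$ is continuous at $x$. This is the case when $x\notin\N$.

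Let $x\in\N$, and let $y^{n,\pm}$ be the past equal to $x$ on $[-n,0]$ and to $\pm1$ before. By Lemma \ref{wetting}, $y^{n,\pm}\notin\N$. Monotonicity and semicontinuity then give
\[
p^+(y^{n,+})\to p^+(x),\qquad p^+(y^{n,-})=p^-(y^{n,-})\to p^-(x).
\]
So $p^+$ is discontinuous at $x$, and $\D=T^{-1}\N$.

Moreover $p^+$ is continuous at the points $y^{n,\pm}$. Every neighbourhood of $x$ thus contains a cylinder on which $p^+$ is as close as we wish to $p^+(x)$, and one on which it is as close as we wish to $p^-(x)$. Gibbs measures charge all cylinders, so no modification of $g$ on a null set is continuous at $xa$. By (i), proved next, any $g$-function specifying an element of $\G$ is such a modification.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}(i)]
Let $\mu\in\G$. Almost surely, $\mu(\sigma_1=+1\,|\,\sigma_{-\infty}^0=x)$ lies between $p^-(x)$ and $p^+(x)$. Theorem \ref{half} gives $\mu(\N)=0$. Hence $\mu$ is a $g$-measure, and $\mu(\D)=\mu(T^{-1}\N)=0$.

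Conversely, conditioning successively in finite volume and passing to the limit, we find
\[
\lambda_x^+(\sigma_1=a_1,\dots,\sigma_k=a_k)=\prod_{i=1}^kg(xa_1\cdots a_i).
\]
Under any $g$-measure $\mu$, the law of the future given the past $x$ is therefore $\lambda_x^+$. So $\mu\gamma_\Lambda=\mu$ for all finite $\Lambda\subset V$, and for all finite $\Lambda$ by stationarity.

For \eqref{squares}, let $B=\{1,\dots,N\}$ and $0\le n<N$. If a past $y$ ends with $\omega_1\cdots\omega_n$, then $P^-_{n+1}(\omega)\le p^+(y)\le P^+_{n+1}(\omega)$. Hence
\[
\var_n(\omega_{-\infty}^{n+1})\le\tfrac12\Delta_{F_{n+1},B}(n+1,\omega).
\]
We conclude with Lemma \ref{entropy}, since $E(B)=2\sum_{r\ge1}\min(r,N)J_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}(iii)]
We use the following inequality of \cite{DSS}. In a finite Ising model with non-negative pair couplings, for any real fields $a=(a_i)$, any non-negative fields $c=(c_i)$ and any site $o$,
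\[
\langle\sigma_o\rangle_{a+c}-\langle\sigma_o\rangle_{a-c}\le\langle\sigma_o\rangle_c-\langle\sigma_o\rangle_{-c}.
\]
Apply it in $\{1,\dots,N\}$ with $a_i=h_i(x)$ and $c_i=\sum_{j>N}J_{j-i}$. Letting $N\to\infty$ gives $p^+(x)-p^-(x)\le b$ for all $x$. If $b=0$, then $\N$ is empty and $g$ is continuous.

Suppose that $b>0$, $h=0$ and $J$ is non-increasing. As in \cite{BEEL}, take an alternating past $x$, for which $|h_i(x)|\le J_i$. The half-line with zero fields has several Gibbs states, so $x\in\N$ by \eqref{tilt}. Then $\N$ is dense by Lemma \ref{wetting}, and (ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projection}]
Let $V_1=\{z_d>0\}$, $V_2=\{z_d<0\}$ and $W=V_1\cup V_2\cup\{0\}$, and let $e$ be the last basis vector. Each number appearing in the definition of $\osc_n(\omega)$ is an average of values $\gamma_{W\cap B_n}(\sigma_0=+1\,|\,\zeta)$ with $\zeta=\omega$ on $B_n\setminus W$. By monotonicity,
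\[
\osc_n(\omega)\le\tfrac12\Delta_{W,B_n}(0,\omega).
\]

Let $n\ge1$ and $a=\omega_0$. Flipping the spin at the origin gives
\[
\frac{\gamma^\pm_{W,B_n}(\sigma_0=-a\,|\,\omega)}{\gamma^\pm_{W,B_n}(\sigma_0=a\,|\,\omega)}
=\gamma^\pm_{V_1\cup V_2,B_n}\big(e^{-2a\ell_0(\sigma)}\,|\,\omega\big).
\]
On the right-hand side the whole hyperplane is frozen. The only random spins in $\ell_0$ are $\sigma_e$ and $\sigma_{-e}$. They are independent, with the laws given by $\gamma^\pm_{V_1,B_n}(\cdot\,|\,\omega)$ and $\gamma^\pm_{V_2,B_n}(\cdot\,|\,\omega)$, because no bond crosses the hyperplane. The ratio above is thus a Lipschitz function of their two means, the same function for both signs. Consequently
\[
\Delta_{W,B_n}(0,\omega)\le C\big(\Delta_{V_1,B_n}(e,\omega)+\Delta_{V_2,B_n}(-e,\omega)\big).
\]
We integrate and apply Theorem \ref{half} to $V_1$ and $V_2$, with $\kappa_n=\|J\|/n$. Since $\osc_n$ decreases with $n$, it tends to $0$ almost surely.
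\end{proof}

The proof also shows that $\gamma_W^+(\sigma_0=+1\,|\,\cdot)$ is a version of the conditional probability at the origin which is continuous $\nu$-almost everywhere. This version is the same for all $\mu\in\G$.

\begin{proof}[Proof of Proposition \ref{parity}]
The bounds on $g$ and $\var_n$ are immediate, and the $g$-measure $\mu$ is unique by \cite{JO}.

Let $\omega_0=+1$, and let $\omega'$ be $\omega$ with this spin flipped. For $t\ge1$,
\[
\frac{g(\omega_{-\infty}^t)}{g({\omega'}_{-\infty}^{\,t})}=\frac{1+\omega_t(a_t+c_t)}{1+\omega_t(a_t-c_t)},
\]
where $a_t$ and $c_t$ are the sums of $4^{-k}\omega_{t-1}\cdots\omega_{t-4^k}$ over $4^k<t$ and over $4^k\ge t$, respectively. The first term of $c_t$ has size at least $1/(4t)$, and the others add up to at most a third of it. So $|c_t|\ge1/(6t)$.

Keep $\omega_{-\infty}^n$ fixed and choose successively $\omega_t=\operatorname{sgn}c_t$ for $t>n$. Each of the corresponding ratios is at least $1+1/(4t)$, so the product of the ratios over $0\le t\le N$ tends to infinity. With the opposite choices it tends to $0$.

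By continuity of $g$, this product is the limit as $M\to\infty$ of the odds of $\{\sigma_0=+1\}$ under $\mu$, given that $\sigma=\omega$ on $[-M,N]\setminus\{0\}$. Hence $\osc_n\equiv1$.
\end{proof}

\section{Proof of Theorem \ref{transition}}

Here $d=1$, and $m(J,h)$ denotes the mean spin in the largest Gibbs measure. As in \cite{BK} and \cite{Hulse}, we add interactions at very different scales.

The mechanism is the following. At each scale, a weak field turns a chain with long plus and minus domains towards plus. A minus domain at the end of the half-line needs one domain wall, and has some weight $s$. A minus domain in the line needs two walls, and has weight $s^2$. We choose $\sum s_j=\infty$ and $\sum s_j^2<\infty$.

\begin{Prop}\label{step}
Let $J$ have finite range, and let $h>0$ with $m(J,h)>1/2$. Let $N\ge1$ and $s,\eta\in(0,1)$. There are a finite-range $J'\ge J$ with $\|J'-J\|\le2h$, a field $h'\in(0,\eta)$ and $N'\ge N$ such that
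\begin{align*}
\text{\rm(a)}\quad& b_N(J',0)\le b_N(J,h),\\
\text{\rm(b)}\quad& b_{N'}(J',h')\le(1-s)\,b_N(J,h)+\eta,\\
\text{\rm(c)}\quad& m(J',h')\ge m(J,h)-2s^2-\eta.
\end{align*}
\end{Prop}

\begin{proof}[Proof of Theorem \ref{transition}]
Start with a nearest-neighbour interaction $J^0$, with $N_0=1$, and with $h^0$ such that $m(J^0,h^0)>0.9$. Apply Proposition \ref{step} repeatedly, with $s_j=1/(j+10)$ and $\eta_j=2^{-j}/(100N_j)$, to obtain $(J^j,h^j,N_j)$. By (c), $m(J^j,h^j)>0.6$ for all $j$, so the induction continues.

The interactions increase to a summable $J$, and $N_j\|J-J^{j+1}\|\to0$. The magnetization is a decreasing limit of continuous finite-volume functions of the couplings and the field. Therefore $m(J,0)\ge\limsup_jm(J^j,h^j)\ge0.6$.

On the other hand, $b_{N_j}(J^j,h^j)\to0$ by (b), because $\sum s_j=\infty$ and $\sum\eta_j<\infty$. By (a),
\[
b\le b_{N_j}(J,0)\le b_{N_j}(J^j,h^j)+CN_j\|J-J^{j+1}\|\longrightarrow0 .
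\]
The remaining assertions follow from Theorem \ref{chain}.
\end{proof}

We obtain $J'$ by adding a Kac interaction to $J$. Let $\varphi$ be an even step function, positive on $[-1,1]$ and zero elsewhere, with integral $\varepsilon$. Put $k_r=R^{-1}\varphi(r/R)$ for $r\ne0$. Throughout, $R$ tends to infinity along values divisible by all the integers we need.

Since $J$ has finite range, $m(J,\cdot)$ is analytic and vanishes at $0$. It is concave on $[0,\infty)$ by the GHS inequality, hence strictly concave. Suppose that $m>0$ satisfies $m=m(J,\varepsilon m)$.

A \emph{block} is a configuration on $R$ consecutive sites. It is \emph{$\delta$-plus} if $|\sum(\sigma_i-m)|\le\delta R$ on every subinterval, \emph{$\delta$-minus} if its opposite is $\delta$-plus, and \emph{$\delta$-bad} otherwise. The next lemma is of a standard kind (\cite{LP}, \cite{COP}).

\begin{Lem}\label{kac}
For every $\delta>0$ there is $K$ such that the following holds for large $R$. Consider the interaction $J+k$ at zero field on $K$ consecutive blocks, with free or arbitrary boundary condition. The probability that more than $\delta K$ blocks are $\delta$-bad is at most $e^{-R}$.
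\end{Lem}

\begin{proof}
Let $I$ be the Legendre transform of the pressure of $J$ as a function of the field, and let $U(u)=I(u)-\varepsilon u^2/2$. For $u>0$, $U'(u)$ has the sign of $u-m(J,\varepsilon u)$. By strict concavity, $U$ attains its minimum exactly at $\pm m$.

Below, $C$ depends only on $J$ and $\varphi$. Cut each block into $K$ cells of length $L=R/K$. Let $u_i$ be the mean spin in cell $i$, and $\bar k_{ij}$ the average of $k$ between cells $i$ and $j$. Up to an error $CR+CK^2$, the exponent in \eqref{weight} is the sum of the $J$-interactions inside the cells and of
\[
\frac{\varepsilon L}2\sum_iu_i^2-\frac{L^2}4\sum_{i,j}\bar k_{ij}(u_i-u_j)^2 .
\]
By Chernoff's bound, the configurations of a cell with mean $u$ have total $J$-weight at most $e^{-LI(u)+C}$.

The partition function is at least $e^{-KR\,U(m)-CR}$. To see this, apply the Gibbs variational inequality to the Gibbs measure of $J$ in the field $\varepsilon m$, for which $\langle\sigma_x\sigma_y\rangle\ge m^2$. So a profile $(u_i)$ has probability at most $e^{-\Phi(u)+CR+CK^2}$, where
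\[
\Phi(u)=L\sum_i\big(U(u_i)-U(m)\big)+\frac{L^2}4\sum_{i,j}\bar k_{ij}(u_i-u_j)^2 .
\]

Suppose that the terms of $\Phi$ internal to one block add up to less than $cR$, where $c=c(\delta)$ is small and independent of $K$. The first sum forces all but a fraction $\delta/10$ of its cells to have $u_i$ within $\min(\delta/10,m/2)$ of $\pm m$. The second sum forces these cells to have the same sign, apart from a further fraction $\delta/10$. If $K\ge8/\delta$, the block is then not $\delta$-bad.

More than $\delta K$ bad blocks thus imply $\Phi\ge c\delta KR$. The number of profiles is polynomial in $R$, so it suffices to take $K$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $m=m(J,h)$ and $\varepsilon=h/m<2h$. Take $h_1\in(0,h)$, and put $m_1=m(J,h_1)$ and $\varepsilon_1=h_1/m_1$. Strict concavity gives $\varepsilon_1<\varepsilon$.

Let $K_1$ be given by Lemma \ref{kac} for the function equal to $\varepsilon_1/2$ on $[-1,1]$ and for $\delta_1=m_1/2$. With $R_1=R/(2K_1)$, define $J'=J+k$, where
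\[
k_r=\frac{\varepsilon_1}{2R_1}\mathbf 1_{\{0<|r|\le R_1\}}+\frac{\varepsilon-\varepsilon_1}{2R}\mathbf 1_{\{0<|r|\le R\}} .
\]
This is a Kac interaction with a fixed shape $\varphi$, and $\|k\|=\varepsilon$. We show that it works for large $R$.

\smallskip
\emph{Proof of (a).} In the half-line, the total $k$-coupling of a site of $\{1,\dots,N\}$ is at most $\varepsilon/2+O(N/R)\le h$. Replacing each term $k_{x-y}\sigma_x\sigma_y$ by $k_{x-y}(\sigma_x+\sigma_y)$ multiplies the weights by an increasing function. So (a) follows from the FKG inequality.

\smallskip
\emph{The transfer matrix.} The interaction $J'$ has range $R$. Let $v_t$ be the Perron vector of its transfer matrix on blocks, in the field $t\ge0$. Let $Z_{n,t}(\zeta)$ be the partition function of $n$ blocks, preceded by the block $\zeta$ and free at the other end. Put
\[
\psi_t(\zeta)=\frac{v_t(\zeta)/v_0(\zeta)}{v_t(+)/v_0(+)}=\lim_{n\to\infty}\frac{Z_{n,t}(\zeta)/Z_{n,0}(\zeta)}{Z_{n,t}(+)/Z_{n,0}(+)} .
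\]
By the FKG inequality $\psi_t$ is increasing, so $\psi_t(-)\le\psi_t\le1$.

At zero field, successive blocks form a Markov chain, with transition matrix $Q$ and stationary law $\pi$. Let $S(\zeta)$ be the sum of the spins of $\zeta$. Then $Q(e^{tS}\psi_t)=\rho\psi_t$ for a number $\rho$ with $|\log\rho|\le tR$. When $tR$ is small, this gives
\begin{equation}\label{harmonic}
|Q\psi_t-\psi_t|\le3tR .
\end{equation}

\smallskip
\emph{Choice of $h'$.} We claim that $\psi_t(-)\to0$ for $t=e^{-c_0R}$, if $c_0>0$ is small enough. We use the random-cluster representation and its comparison inequalities (\cite{Grimmett}), with the field represented by edges to a ghost vertex. Since $Z_{n,0}(-)=Z_{n,0}(+)$, the number $\psi_t(-)$ is the limit of $Z_{n,t}(-)/Z_{n,t}(+)$. This ratio is the probability, for the plus boundary condition, that no open path joins the boundary block to the ghost.

Cut the half-line into intervals of length $R/2=K_1R_1$. The random-cluster measure dominates the product of two parts. Inside the intervals, we take the free measures for $J$ plus the first term of $k$. Every other edge is open independently, with probability the hyperbolic tangent of its coupling.

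Let $\theta=m_1^2/16$, and consider one interval with its $K_1$ blocks of length $R_1$. Suppose that all its clusters have fewer than $\theta R_1$ sites. Give them independent signs. By Chebyshev's inequality, each block has $|S|\ge m_1R_1/2$ with probability at most $1/4$. So with probability at least $1/2$, more than half of the blocks are $\delta_1$-bad. By Lemma \ref{kac}, the interval therefore contains a cluster of at least $\theta R_1$ sites with probability at least $1-2e^{-R_1}$.

The second term of $k$ joins two such clusters in adjacent intervals, or the first of them to the boundary block, with probability at least $1-e^{-cR}$. For small $c_0$, the first $e^{2c_0R}$ of these clusters are thus all joined to the boundary, with probability tending to $1$. One of them is then joined to the ghost with probability tending to $1$, since $te^{2c_0R}\to\infty$. This proves the claim.

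As $\psi_0(-)=1$, continuity in $t$ provides $h'\in(0,e^{-c_0R})$ with $\psi_{h'}(-)=s$. Write $\psi=\psi_{h'}$, so that $s\le\psi\le1$.

\smallskip
\emph{Proof of (b).} Let $\lambda_t$ be the unique Gibbs state of $J'$ on the half-line, in the field $t$. On the first $N+R$ sites, the density of $\lambda_{h'}$ with respect to $\lambda_0$ is proportional to $\psi(\sigma_{N+1}^{N+R})\exp(h'\sum_{i\le N+R}\sigma_i)$. The exponential tends uniformly to $1$.

By symmetry $\lambda_0(\sigma_1)=0$. The function $\psi-s$ is non-negative and does not involve the sites $1,\dots,N$. Hence
\begin{align*}
\lambda_{h'}(\sigma_1)&=\frac{\lambda_0((\psi-s)\sigma_1)}{\lambda_0(\psi)}+o(1)\\
&\le b_N(J',0)\,\frac{\lambda_0(\psi-s)}{\lambda_0(\psi)}+o(1)\le(1-s)\,b_N(J',0)+o(1).
\end{align*}
Since $b_{N'}(J',h')\to\lambda_{h'}(\sigma_1)$ as $N'\to\infty$, (b) follows from (a).

\smallskip
\emph{Proof of (c).} Let $\delta<\min(1/8,m)$, and let $K$ be given by Lemma \ref{kac}. Two $\delta$-minus blocks $\zeta,\zeta'$ exert $k$-fields that differ by $O(\delta)$ at each site of the next block. Therefore
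\[
Q(\zeta,\cdot)\le e^{C(\delta R+1)}Q(\zeta',\cdot),
\]
where $C$ does not depend on $\delta$. We take $\delta$ so small that $C\delta<c_0$.

Start the chain from the all-minus block. By Lemma \ref{kac}, there is $j\le K$ such that the $j$-th block is $\delta$-bad with probability at most $1/4$. By monotonicity and symmetry, it has $S>0$ with probability at most $1/2$. So it is $\delta$-minus with probability at least $1/4$.

By \eqref{harmonic}, $Q^{j+1}(\psi-s)(-)\le3(K+1)h'R$. Hence some $\delta$-minus block $\zeta'$ satisfies $Q(\psi-s)(\zeta')\le12(K+1)h'R$. Using \eqref{harmonic} again, we get for every $\delta$-minus block $\zeta$
\[
0\le\psi(\zeta)-s\le3h'R+12(K+1)h'R\,e^{C(\delta R+1)}\longrightarrow0 .
\]
The same argument, applied to $1-\psi$ and the all-plus block, shows that $\psi\to1$ uniformly on the $\delta$-plus blocks.

On the line in the field $h'$, the law of a block $\zeta$ is proportional to
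\[
e^{h'S(\zeta)}\psi(\zeta)\psi(\bar\zeta)\pi(\zeta),
\]
where $\bar\zeta$ is $\zeta$ read backwards. By Lemma \ref{kac}, stationarity and symmetry, $\pi$ gives mass between $1/2-\delta$ and $1/2$ to the $\delta$-plus blocks, and the same mass to the $\delta$-minus blocks. These two families receive the weights $1+o(1)$ and $s^2+o(1)$. Consequently
\[
m(J',h')=m\,\frac{1-s^2}{1+s^2}+O(\delta)+o(1),
\]
where the constant in $O(\delta)$ depends only on $s$. This gives (c) for small $\delta$ and large $R$.
\end{proof}

\section{Questions and perspectives}

The interaction of Theorem \ref{transition} is built scale by scale, but we expect the same phenomenon in a classical model. The inverse-square chain has positive magnetization at its critical point (\cite{ACCN}). The renormalization picture of \cite{Kosterlitz} suggests that a single domain wall at distance $n$ from the end of the half-line then has weight of order $1/(n\log n)$, which is not summable. If $b=0$ at that point, which we have not proved, then Theorem \ref{chain} makes this chain a continuous $g$-function with two $g$-measures.

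Theorem \ref{half} concerns typical configurations. It does not decide whether the one-sided conditional probabilities of the planar Schonmann projection are continuous at every past, which is the subject of \cite{ES}.

Finally, monotonicity is used in Lemma \ref{more}, and to reduce all boundary conditions to two. It would be interesting to know whether the projections of the Potts model are almost Gibbs, and whether a Gibbs measure for a general summable interaction on $\ZZ$ can fail to be almost-regular.

\end{document}
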